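\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{braket}
\newcommand{\ii}{\text{i}}
\newcommand{\ee}{\text{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Symmetric joint measurements with the largest tetrahedra on any number of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elegant joint measurement (EJM) is a two-qubit basis whose single-qubit reductions form regular tetrahedra of radius $\sqrt3/2$.
In [arXiv:2602.04173] it was connected to a product basis and extended to even numbers of qubits. The closed-form $n$-qubit EJM of [arXiv:2607.16020] has radius $\sqrt3/2^{n-1}$, and its known deformation requires even $n$.
We show that the tetrahedra need not shrink with $n$. Using the five-qubit code, we construct iso-entangled bases of genuinely $n$-qubit entangled states with any radius below $\sqrt3/2$ for every even $n$, with radius exactly $\sqrt3/2$ for $n=6,10,14,\dots$, and with radius $\sqrt3/2-O(n^{-0.178})$ for odd $n$.
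We prove that no orthonormal basis exceeds $\sqrt3/2$, and that Pauli-orbit bases attain this value if and only if $n$ is even.
Furthermore, for the symmetry group of the known multiqubit EJMs, we determine the exact range of radii for every $n$ and give families that cover all concurrences from 0 to 1.
\end{abstract}

\maketitle

\section{Introduction}

Joint measurements supply the entangling step in teleportation and in quantum networks. The Bell basis is the standard example, but all its states look alike to a single party. Partially entangled bases keep some information in their reduced states, and one may ask how large and how symmetric this local structure can be.

In 2019, Gisin \cite{Gisin} introduced the elegant joint measurement (EJM), whose single-qubit reductions form regular tetrahedra of radius $\sqrt3/2$. Tavakoli \emph{et al.} \cite{TGB} connected it to the Bell basis. Czartowski and \.{Z}yczkowski \cite{CZ} showed that it is optimal for two qubits and found its two-qudit analog. Ding \emph{et al.} \cite{Ding} considered multiqubit extensions. He \emph{et al.} \cite{He} then gave a family between a product basis and the EJM, with concurrence in $[0,1/2]$. They extended it to even $n$ and left arbitrary $n$ and higher dimensions open.

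In parallel, Pauwels \emph{et al.} \cite{PBPG} constructed bases as orbits of commuting Pauli operators. Within this framework, Pauwels and Gisin \cite{PG1} found regular tetrahedra of radius $\sqrt3/4$ for three qubits, and of radii $\sqrt3/8$ and $3\sqrt3/8$ for four. More recently, they obtained a closed form with radius $\sqrt3/2^{n-1}$ for all $n$ \cite{PG2}. They showed that this radius can be reduced continuously for even $n$, and left tunable families for odd $n\ge5$ open.

For even $n$, a tensor product of two-qubit EJMs trivially has radius $\sqrt3/2$, but it is entangled only within pairs. The question is how large the radius can be when all $n$ qubits are entangled, or when $n$ is odd. In this work, we first find all radii allowed by the group used in Refs.~\cite{PBPG,PG1,PG2}. The largest one decays as $n^{-1/2}$. We then remove the decay altogether by using other Pauli groups, built from the five-qubit code. Finally, we prove that $\sqrt3/2$ is a bound for all bases, and that Pauli orbits on an odd number of qubits approach it without reaching it. Table~\ref{tab} compares the radii.

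\begin{table}[h]
\caption{Radii of regular tetrahedra, rounded to three digits. The bases in the last two rows consist of genuinely $n$-qubit entangled states. No basis exceeds $\sqrt3/2\approx0.866$.}
\label{tab}
\begin{tabular}{l|ccccc}
\hline
$n$ & 3 & 4 & 5 & 6 & 25\\
\hline
Closed form of Ref.~\cite{PG2} & 0.433 & 0.217 & 0.108 & 0.054 & $<10^{-6}$\\
Maximum for the same group (Sec.~\ref{sec:ghz}) & $>0.785$ & 0.650 & 0.650 & 0.541 & 0.279\\
Attained in Sec.~\ref{sec:code} & $>0.785$ & any $r<\sqrt3/2$ & 0.829 & $\sqrt3/2$ & 0.838\\
\hline
\end{tabular}
\end{table}

\section{Multiqubit symmetric joint measurement basis}\label{sec:ghz}

\subsection{Definition of the basis states}

We call an $n$-qubit orthonormal basis \emph{regular with radius $r$} if, on each qubit, the Bloch vectors of its states are the vertices of a regular tetrahedron of circumradius $r$ centered at the origin. The case $r=0$ is included. The concurrence between one qubit and the rest is then $C=\sqrt{1-r^2}$.

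Let $G$ be a stabilizer group, i.e., a group of $2^n$ commuting Pauli operators not containing $-I$. The states $g\ket\psi$, $g\in G$, are orthonormal if and only if
\begin{equation}\label{orth}
\bra\psi g\ket\psi=0\quad\text{for all } g\in G\setminus\{I\}.
\end{equation}
Equivalently, $\ket\psi$ has amplitudes of equal modulus in the joint eigenbasis of $G$ \cite{PBPG,PGu}. We call the result a \emph{Pauli-orbit basis} with fiducial state $\ket\psi$. It is iso-entangled, since its states are related by local unitaries.

Such a basis is regular with radius $r=\sqrt3\,t$ exactly when
\begin{equation}\label{reg}
|\langle X_i\rangle|=|\langle Y_i\rangle|=|\langle Z_i\rangle|=t,\qquad i=1,\dots,n,
\end{equation}
in the fiducial state. Indeed, $G$ changes only the signs of the Bloch components, in pairs. For $t>0$ all four sign patterns occur on qubit $i$. Otherwise some Pauli operator on that qubit would commute with $G$, hence lie in $\pm G$ and violate Eq.~(\ref{orth}).

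In this section we use
\begin{equation}
G_n=\langle Z_1Z_2,\dots,Z_{n-1}Z_n,\ Y_1X_2\cdots X_n\rangle .
\end{equation}
This is the group of Refs.~\cite{PBPG,PG1,PG2} conjugated by a phase gate on the first qubit, so it allows the same radii. Its eigenvectors are $(\ket x\pm\ii\ket{\bar x})/\sqrt2$, where $\bar x$ is the complement of the bit string $x$. Thus $\sum_x\psi_x\ket x$ is a fiducial state if and only if
\begin{equation}\label{flat}
|\psi_x|^2+|\psi_{\bar x}|^2=2^{1-n},\qquad \operatorname{Im}(\psi_x^*\psi_{\bar x})=0 .
\end{equation}
We define $\psi_x=2^{(1-n)/2}u_{|x|}$, where $|x|$ is the Hamming weight and
\begin{equation}\label{sym}
u_k=\ee^{\ii\varphi_k}\cos\beta_k,\qquad u_{n-k}=\ee^{\ii\varphi_k}\sin\beta_k\qquad(k<n/2),
\end{equation}
with $u_{n/2}=\ee^{\ii\varphi_{n/2}}/\sqrt2$ for even $n$. These states satisfy Eq.~(\ref{flat}) and are permutation invariant. This ansatz was introduced for odd $n$ in Ref.~\cite{PBPG}. The phase gate makes it available for even $n$ as well.

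These states are genuinely $n$-qubit entangled, i.e., not a product across any cut, whenever their reductions $\rho$ are mixed. If a cut separating qubits $i$ and $j$ factorized the state, then $\rho_{ij}=\rho\otimes\rho$ would be supported on the symmetric subspace, which forces $\tr\rho^2=1$.

\subsection{Symmetry}

We introduce
\begin{equation}
\mu_n=2^{1-n}\binom{n-1}{\lfloor (n-1)/2\rfloor},\qquad w_k=2^{2-n}\binom{n-1}{k}.
\end{equation}
All qubits of the state (\ref{sym}) have the same Bloch vector, given by
\begin{equation}
\langle X\rangle+\ii\langle Y\rangle=\sum_{k=0}^{n-1}w_ku_k^*u_{k+1},\qquad
\langle Z\rangle=\frac12\sum_{k=0}^{n-1}w_k(|u_k|^2-|u_{k+1}|^2).
\end{equation}
Take all $\beta_k=\pi/4-\gamma$ with $\gamma\in[0,\pi/4]$, and write $\delta_k=\varphi_{k+1}-\varphi_k$. Then
\begin{equation}
\langle Z\rangle=\mu_n\sin2\gamma .
\end{equation}
For $k+1<n/2$, the terms $k$ and $n-1-k$ of the first sum add up to $w_k(\cos\delta_k+\ii\sin2\gamma\sin\delta_k)$. We now choose the $\delta_k$ so that $\langle X\rangle=\langle Y\rangle=\langle Z\rangle$, using the identity $\sum_{k\le j}(-1)^{j-k}\binom{n-1}{k}=\binom{n-2}{j}$.

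For odd $n=2m+1\ge5$, put $\Omega=\sum_{k\le m-1}w_k\ee^{\ii\delta_k}$. Including the middle term $k=m$, we have
\begin{equation}
\langle X\rangle=\operatorname{Re}\Omega+\mu_n\cos2\gamma,\qquad \langle Y\rangle=\sin2\gamma\,\operatorname{Im}\Omega .
\end{equation}
It suffices to have $\Omega=\mu_n(\sin2\gamma-\cos2\gamma+\ii)$, whose modulus lies in $[\mu_n,\sqrt2\mu_n]$. Let $\delta_k$ take one value for even $k$ and another for odd $k$. The two partial sums of $w_0,\dots,w_{m-1}$ have total $1-\mu_n$ and difference $\mu_n$. Hence $\Omega$ covers the annulus $\mu_n\le|\Omega|\le1-\mu_n$. This contains the required value, because $\mu_n\le3/8<\sqrt2-1$.

For even $n=2m$, put $\delta=\delta_{m-1}$ and $\Omega=\sum_{k\le m-2}w_k\ee^{\ii\delta_k}$. Then
\begin{equation}\label{evenXY}
\langle X\rangle=\operatorname{Re}\Omega+2\mu_n\cos\gamma\cos\delta,\qquad
\langle Y\rangle=\sin2\gamma\,\operatorname{Im}\Omega+2\mu_n\sin\gamma\sin\delta .
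\end{equation}
It suffices to have
\begin{equation}\label{evenO}
\Omega/\mu_n=2\cos\gamma\,(\sin\gamma-\cos\delta)+\ii\,(1-\sin\delta/\cos\gamma).
\end{equation}
The choice $\delta_k=\delta'+(m-2-k)\pi$ for $k\le m-2$ gives $\Omega/\mu_n=\ee^{\ii\delta'}(n-2)/(n-1)$. As $\delta$ runs from $0$ to $\pi/2-\gamma$, the modulus of the right side of Eq.~(\ref{evenO}) decreases strictly from a value at least $1$ to $0$. So one $\delta$ matches the modulus, and $\delta'$ matches the phase.

In both cases the phases can be chosen continuously in $\gamma$. Therefore, for every $n\ne3$, we have a family of regular bases with radius $\sqrt3\,\mu_n\sin2\gamma$.

\subsection{The largest radius}

We next show that no other fiducial state for $G_n$ does better. By Eq.~(\ref{flat}), $h(x)=2^n|\psi_x|^2-1$ lies in $[-1,1]$. If $s_i$ is the sign of $\langle Z_i\rangle$, then
\begin{equation}
nt=2^{-n}\sum_xh(x)\sum_is_i(-1)^{x_i}\le2^{-n}\sum_x\big|n-2|x|\big|=n\mu_n .
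\end{equation}
Hence $r\le\sqrt3\,\mu_n$.

For $n=3$ the maximum is smaller. Let $e_i$ be the strings of weight one. Up to a global phase, the general solution of Eq.~(\ref{flat}) is $2(\psi_{000},\psi_{111})=(\cos\beta_0,\sin\beta_0)$ and $2(\psi_{e_i},\psi_{\bar e_i})=\ee^{\ii\varphi_i}(\cos\beta_i,\sin\beta_i)$. It gives
\begin{eqnarray}
2\langle X_1\rangle&=&\cos\varphi_1\cos(\beta_0-\beta_1)+\cos(\varphi_2-\varphi_3)\sin(\beta_2+\beta_3),\nonumber\\
2\langle Y_1\rangle&=&\sin\varphi_1\cos(\beta_0+\beta_1)+\sin(\varphi_2-\varphi_3)\sin(\beta_2-\beta_3),\label{three}\\
4\langle Z_1\rangle&=&\cos2\beta_0-\cos2\beta_1+\cos2\beta_2+\cos2\beta_3,\nonumber
\end{eqnarray}
and the analogous expressions for the other two qubits.

Suppose the basis is regular with $t>0$. Bit flips and permutations of the qubits preserve Eq.~(\ref{flat}), so we may assume $\langle Z_i\rangle=t$ for all $i$. Then $\cos2\beta_1=\cos2\beta_2=\cos2\beta_3$. After relabeling the qubits and absorbing multiples of $\pi$ into the phases, we have $\beta_2=\beta_3=\pm\beta_1$. Define $a,b\in[0,\pi/2]$ by $\cos a=|\cos(\beta_0-\beta_1)|$ and $\cos b=|\cos(\beta_0+\beta_1)|$. The third line of Eq.~(\ref{three}) gives $2t=\cos a\cos b$, and the second gives $|\sin\varphi_1|=\cos a$. Since $|\sin2\beta_1|\le\sin(a+b)$, the first line gives
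\begin{equation}\label{con3}
\cos a\cos b\le\sin a\cos a+\sin(a+b).
\end{equation}
Thus $r\le r_3$, where
\begin{equation}\label{r3}
r_3=\frac{\sqrt3}{2}\max\{\cos a\cos b:\ a,b\in[0,\pi/2]\text{ satisfy Eq.~(\ref{con3})}\}.
\end{equation}
The admissible point $\tan a=2/5$, $\tan b=11/50$ shows that $r_3>0.785$.

Conversely, take the symmetric state with $\beta_0=(b-a)/2$, and with $\beta_i=(a+b)/2$ and $\varphi_i=\pi/2-a$ for $i=1,2,3$. It has $2\langle Y\rangle=2\langle Z\rangle=\cos a\cos b$ and $2\langle X\rangle=\sin a\cos a+\sin(a+b)$. It is therefore regular when
\begin{equation}
\tan a+\tan b+\sin a/\cos b=1 .
\end{equation}
For each $b\in[0,\pi/2)$ this has a unique solution $a\in(-\pi/2,\pi/2)$, continuous in $b$. The curve contains the maximizer in Eq.~(\ref{r3}), since otherwise scaling down $(a,b)$ would increase $\cos a\cos b$. It ends at $(a,b)=(-\pi/2,\pi/2)$, where $r=0$.

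We conclude that \emph{the radii of the regular orbits of $G_n$ are exactly the numbers in $[0,r_n]$}, with $r_3$ given by Eq.~(\ref{r3}) and
\begin{equation}\label{rn}
r_n=\frac{\sqrt3}{2^{n-1}}\binom{n-1}{\lfloor (n-1)/2\rfloor}\sim\sqrt{\frac{6}{\pi n}}\qquad(n\ne3).
\end{equation}
Each of these radii is attained by genuinely $n$-qubit entangled states.

\subsection{Relation to the earlier bases}

The radius (\ref{rn}) exceeds that of Ref.~\cite{PG2} by a central binomial coefficient, and it is tunable for odd as well as even $n$. It shows that the four-qubit value $3\sqrt3/8$ of Ref.~\cite{PG1} is maximal for this group. The local isolation reported for three qubits in Ref.~\cite{PG2} concerns one selected basis and does not exclude the curve above.

To reach a product basis, start from the state of radius $r_n$ and multiply all $\pi/4-\beta_k$ and $\varphi_k$ by $s\in[0,1]$. Equation~(\ref{flat}) holds throughout, and $s=0$ gives $\ket+^{\otimes n}$. Together with the regular family, this covers every concurrence $C\in[0,1]$ for every $n\ge2$, with congruent tetrahedra on all qubits. For $n=2$ the path is $\gamma=\delta=\theta/2$, and the Bloch vector is $(1+\cos\theta,1-\cos\theta,\sin\theta)/2$. Up to signs and order, these are the components found in Ref.~\cite{He} at $\varphi=\pi/4$. Those tetrahedra are not regular for $C<1/2$, and Sec.~\ref{sec:bound} shows that this is unavoidable for any $n$.

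\section{Extension by the five-qubit code}\label{sec:code}

\subsection{Definition of the basis states}

The five-qubit code \cite{LMPZ,BDSW} has a stabilizer $S$ whose 15 nontrivial elements are the cyclic shifts of $XZZXI$, $YXXYI$ and $ZYYZI$. Its encoding isometry $V$ satisfies $\sigma^{\otimes5}V=V\sigma$ for $\sigma=X,Y,Z$. The code has distance three and is perfect: the identity and the 15 single-qubit Pauli errors map it onto the 16 mutually orthogonal syndrome spaces. We can therefore define an isometry from one qubit to five by
\begin{equation}\label{W}
W_\theta=\frac14\Big[\ee^{\ii\theta}I+\sum_{j=1}^5(X_j+Y_j+Z_j)\Big]V=\frac14\sum_Ec_EEV .
\end{equation}

Given a Pauli-orbit basis $(G,\ket\psi)$ on $n\ge1$ qubits, we apply $W_\theta$ to one qubit and call the result $\ket{\psi'}$. For $g\in G$, let $\tilde g$ be obtained by replacing its factor $\sigma$ on that qubit by $\sigma^{\otimes5}$. The operators $h=s\tilde g$ with $s\in S$ form a stabilizer group $G'$ on $n+4$ qubits, and $hV=Vg$. Each $h$ preserves the syndrome spaces, so
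\begin{equation}
\bra{\psi'}h\ket{\psi'}=\bra\psi g\ket\psi\;\frac1{16}\sum_E\eta(h,E),
\end{equation}
where $hE=\eta(h,E)Eh$. The first factor vanishes if $g\ne I$. The second vanishes if $g=I$ and $s\neq I$, because every syndrome occurs once. Hence $(G',\ket{\psi'})$ is again a Pauli-orbit basis.

\subsection{Symmetry and entanglement}

The reductions of the untouched qubits do not change. For a Pauli operator $\sigma_i$ on one of the five new qubits, we calculate
\begin{equation}
W_\theta^\dagger\sigma_iW_\theta=\frac1{16}\sum_{E,E'}c_E^*c_{E'}V^\dagger E\sigma_iE'V .
\end{equation}
The product $E\sigma_iE'$ has weight at most three. It contributes only if it is a scalar or a logical operator of weight three.

A scalar requires both $E$ and $E'$ to act trivially outside qubit $i$. The pairs $(I,\sigma_i)$ and $(\sigma_i,I)$ give $2\cos\theta$. The two orderings of the other two Pauli operators on qubit $i$ cancel.

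For the logical operators, we multiply $X^{\otimes5}$ by the elements of $S$:
\begin{equation}
X^{\otimes5}\,XZZXI=-IYYIX,\quad X^{\otimes5}\,YXXYI=-ZIIZX,\quad X^{\otimes5}\,ZYYZI=YZZYX .
\end{equation}
So the weight-three representatives of the logical $X$ are the ten cyclic shifts of $IYYIX$ and $ZIIZX$, and each acts as $-X$. Exactly two of them have a prescribed Pauli factor at a prescribed position. The relabeling $X\to Y\to Z\to X$ preserves $S$, so the same holds for the logical $Y$ and $Z$. Each such operator arises from two ordered pairs $(E,E')$. Therefore
\begin{equation}\label{key}
W_\theta^\dagger\sigma_iW_\theta=\frac{\cos\theta}{8}I-\frac14(X+Y+Z),\qquad\sigma=X,Y,Z,\quad i=1,\dots,5 .
\end{equation}

If the replaced qubit has Bloch vector $(x,y,z)$, all five new qubits thus have Bloch vector $t'(1,1,1)$ with $t'=(\cos\theta)/8-(x+y+z)/4$. For a regular basis, a single-qubit Clifford gate applied to both $G$ and $\ket\psi$ brings the input to $-t(1,1,1)$. Then
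\begin{equation}\label{rec}
t'=\frac{\cos\theta}{8}+\frac{3t}{4}.
\end{equation}
At $\theta=0$, the attracting fixed point of this map is the EJM value $t=1/2$.

The replacement also preserves genuine entanglement. Assume that $n=1$ or that $\ket\psi$ is genuinely $n$-qubit entangled. The cyclic shift of the five new qubits preserves the code and commutes with $\sigma^{\otimes5}$, so it fixes $\ket{\psi'}$ up to a phase. It therefore permutes the blocks of the unique finest product decomposition of $\ket{\psi'}$. Since five is prime, the new qubits lie in one block or in five different blocks.

In the second case, those blocks are moved by the shift and so contain no old qubit. Each new qubit would then be pure, contrary to $|t'|\le1/8+\sqrt3/4<1/\sqrt3$. In the first case, any further block would be a set of old qubits with a pure reduced state, contrary to the assumption on $\ket\psi$. Hence $\ket{\psi'}$ is genuinely entangled.

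\subsection{Attainable radii}

We say that $r$ is \emph{attainable} on $n$ qubits if some regular Pauli-orbit basis of genuinely $n$-qubit entangled states has radius $r$. For $t\le1/2$, Eq.~(\ref{rec}) provides two rules.

(i) Replacing one qubit, with $\cos\theta=2t$, gives $t'=t$. So a radius attainable on $n$ qubits is attainable on $n+4$ qubits.

(ii) Replacing every qubit, with $\theta=0$, multiplies $\sqrt3/2-r$ by $3/4$. The radii below $\sqrt3/8$ follow from $t=0$ by varying $\theta$. So if all of $[0,R]$ is attainable on $n$ qubits, then all of $[0,\sqrt3/8+3R/4]$ is attainable on $5n$ qubits.

It remains to supply one starting point for each residue of $n$ modulo four. Section~\ref{sec:ghz} gives $[0,\sqrt3/2]$ for $n=2$ and $[0,r_3]$ for $n=3$. For $n=5$, we apply $W_\theta$ to a single qubit with $G=\{I,Z\}$ and Bloch vector $(\cos\varphi,\sin\varphi,0)$. Varying $\theta$ and $\varphi$ gives all radii up to $\sqrt3(1+2\sqrt2)/8$.

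For $n=4$, let $\ket{B_0}$ be the singlet, and let $\ket{B_1},\ket{B_2},\ket{B_3}$ result from applying $X,Y,Z$ to its first qubit. The state
\begin{equation}
\ket{\Phi_\theta}=\tfrac12\big(\ee^{\ii\theta}\ket{B_0}+\ket{B_1}+\ket{B_2}+\ket{B_3}\big)
\end{equation}
has Bloch vectors $\pm\frac12\cos\theta\,(1,1,1)$ and generates the family of Ref.~\cite{TGB}. Consider
\begin{equation}
\tfrac12\Big(\ket{\Phi_\theta}\ket{B_0}+\ket{\Phi_0}\sum_{\nu=1}^3\ket{B_\nu}\Big),\qquad0<\theta\le\pi .
\end{equation}
It has equal moduli in the product Bell basis, so it is a fiducial state for $\langle X_1X_2,Z_1Z_2,X_3X_4,Z_3Z_4\rangle$. It is symmetric under exchange of the two pairs, and it is regular with $t=(3+\cos\theta)/8\in[1/4,1/2)$.

None of its qubits is pure, and it has Schmidt rank two across the cut $12|34$. It is not a product across $13|24$ or $14|23$ either, since $\langle X_1X_2\rangle=0\ne\langle X_1\rangle\langle X_2\rangle$. Together with $[0,r_4]$, this makes every $r<\sqrt3/2$ attainable on four qubits.

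The two rules now give the main result. \emph{For every $n\ge2$, the following radii are attainable:}
\begin{equation}\label{main}
\begin{array}{ll}
0\le r\le\sqrt3/2, & n\equiv2\pmod4,\\[2pt]
0\le r<\sqrt3/2, & n\equiv0\pmod4,\\[2pt]
0\le r\le\sqrt3/2-(3/4)^k(\sqrt3/2-R_m),\quad & n\text{ odd}.
\end{array}
\end{equation}
In the last line, $m\in\{3,5\}$ satisfies $m\equiv n\pmod4$, $k=\lfloor\log_5(n/m)\rfloor$, $R_3=r_3$, and $R_5=\sqrt3(1+2\sqrt2)/8$. There we apply rule (ii) $k$ times and rule (i) $(n-5^km)/4$ times. The gap to $\sqrt3/2$ is $O(n^{-\alpha})$ with $\alpha=\log_5(4/3)>0.178$.

The simplest new case is the six-qubit fiducial state
\begin{equation}\label{six}
(I\otimes W_0)\ket{\Phi_0}.
\end{equation}
Its orbit consists of 64 genuinely six-qubit entangled states, and on every qubit it has tetrahedra of exactly the EJM size. Its group is the stabilizer associated with the hexacode \cite{CRSS}.

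\subsection{Quantum circuits}

The extended basis is easy to measure. The five-qubit decoding unitary $EV\ket\phi\mapsto\ket E\ket\phi$ acts as
\begin{equation}
s\tilde g\ket{\psi'}\ \longmapsto\ \Big[\frac14\sum_Ec_E\,\eta(s,E)\,\eta(\tilde g,E)\ket E\Big]\otimes g\ket\psi .
\end{equation}
We first measure the smaller basis and learn $g$. The 16 bracketed states are then a known orthonormal basis of four qubits, and measuring it gives $s$. Each replacement adds a bounded number of gates. Thus every basis in Eq.~(\ref{main}) can be measured with $O(n)$ one- and two-qubit gates and classical feed-forward.

\section{Limits on the radius}

\subsection{Arbitrary bases}\label{sec:bound}

We prove the upper bound in any local dimension $d$. Let $\Pi_1,\dots,\Pi_{d^2}$ be a symmetric informationally complete (SIC) set of rank-one projectors \cite{SIC}. They are linearly independent, with $\sum_j\Pi_j=dI$ and $\tr\Pi_j\Pi_l=1/(d+1)$ for $j\ne l$. Consider any orthonormal basis of $\mathbb C^d\otimes\mathbb C^D$ whose reductions on the first factor all have the form $\rho_j=r\Pi_j+(1-r)I/d$ with $r>0$. We show that
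\begin{equation}\label{bound}
r\le\frac{(d+1)(d-2)+2\sqrt{d+1}}{d^2}
\end{equation}
for every $D$. For $D=d$ this is the optimal value of Ref.~\cite{CZ}. The new point is that a larger complementary system does not help.

Put $N=dD$. Let $P_j$ project onto the span of the basis states with reduction $\rho_j$, and let $n_j$ be its rank. Completeness gives $\sum_jn_j\rho_j=DI$, so linear independence implies $n_j=D/d$. Moreover,
\begin{equation}
\Lambda\equiv r+\frac{1-r}{d}=\frac1N\sum_j\tr[P_j(\Pi_j\otimes I)] .
\end{equation}

In the range of each $P_j$, choose orthonormal eigenvectors $\ket k$ of $P_j(\Pi_j\otimes I)P_j$, with eigenvalues $\lambda_k$. For fixed $j$ the vectors $(\Pi_j\otimes I)\ket k$ are orthogonal. We can thus write them as $\sqrt{\lambda_k}\ket{v_k}$, with the $\ket{v_k}$ orthonormal in the range of $\Pi_j\otimes I$. When some $\lambda_k$ vanish, we complete this set arbitrarily, which is possible because $n_j\le D$. In all cases $\braket{k|v_k}=\sqrt{\lambda_k}$.

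Let $T=\sum_k\ket{v_k}\bra k$, summed over all $N$ vectors, and let $\Gamma=T^\dagger T$. Then $\bra k\Gamma\ket k=1$ and $TT^\dagger=\sum_j\Pi_j\otimes Q_j$, where $Q_j$ is a projector of rank $n_j$. Consequently $0\le\Gamma\le d$, $\tr\Gamma=N$, and
\begin{equation}\label{mom}
\tr\Gamma^2=\frac{d}{d+1}N+\frac{1}{d+1}\tr\Big(\sum_jQ_j\Big)^2\ge\frac{d}{d+1}N+\frac{N^2}{(d+1)D}=\frac{2d}{d+1}N .
\end{equation}

Set $x_-=d/(d+1)$, $x_+=d$ and $\kappa=\sqrt{x_-x_+}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\lambda_k=|\bra kT\ket k|^2\le\bra kT(\Gamma+\kappa)^{-1}T^\dagger\ket k\,\bra k(\Gamma+\kappa)\ket k .
\end{equation}
The last factor is $1+\kappa$ for all $k$. Summing over $k$, we obtain $N\Lambda\le(1+\kappa)\tr[\Gamma(\Gamma+\kappa)^{-1}]$.

We estimate this trace by the standard method of Hermite interpolation (see, e.g., Ref.~\cite{SS}). Define
\begin{equation}
q(x)=\frac{x+K(x-x_-)^2(x_+-x)}{x+\kappa},\qquad K=\frac{\kappa}{(x_-+\kappa)^2(x_++\kappa)} .
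\end{equation}
The numerator vanishes at $x=-\kappa$, so $q$ is a concave quadratic polynomial. It satisfies $q(x)\ge x/(x+\kappa)$ on $[0,d]$, with equality at $x_\pm$. The distribution with weights $p=1/d^2$ at $x_+$ and $1-p$ at $x_-$ has mean $1$ and second moment $2d/(d+1)$. By Eq.~(\ref{mom}), therefore,
\begin{equation}
\Lambda\le(1+\kappa)[p\,q(x_+)+(1-p)q(x_-)]=\big[p\sqrt{x_+}+(1-p)\sqrt{x_-}\big]^2=\frac{[1+(d-1)\sqrt{d+1}]^2}{d^3}.
\end{equation}
Here we used $x_\pm+\kappa=\sqrt{x_\pm}(\sqrt{x_+}+\sqrt{x_-})$. Substituting $r=(d\Lambda-1)/(d-1)$ proves Eq.~(\ref{bound}).

For $d=2$, it follows that \emph{every regular basis on any number of qubits has $r\le\sqrt3/2$}. Hence the supremum of the attainable radii is exactly $\sqrt3/2$ for even $n$, and it tends to $\sqrt3/2$ for odd $n$. Tensor products of the bases of Ref.~\cite{CZ} show that Eq.~(\ref{bound}) is also sharp for every even number of qudits, whenever a SIC exists.

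\subsection{Odd numbers of qubits}

We finally show that a regular Pauli-orbit basis with $r=\sqrt3/2$ requires even $n$, whatever its group. After local Clifford gates, we may assume that all Bloch components of $\ket\psi$ equal $+1/2$.

Following Ref.~\cite{CRSS}, we label $I,X,Y,Z$ as $\sigma_0,\sigma_1,\sigma_\omega,\sigma_{\bar\omega}$ by the elements of the field $\mathbb F_4$. Here $\bar A=A^2$, and we write $\operatorname{Tr}A=A+\bar A\in\mathbb F_2$. For $y\in\mathbb F_4^n$, let $\sigma_y=\bigotimes_i\sigma_{y_i}$. Let $\ket G$ be the state stabilized by $G$. Every $\sigma_y\ket G$ is a joint eigenvector of $G$, so
\begin{equation}
f(y)=2^{n/2}\bra G\sigma_y\ket\psi
\end{equation}
has unit modulus.

\emph{One coordinate.} Fix a qubit $i$ and the other coordinates $y'$, and define $M(y')=\frac12\sum_{\nu}f(\nu,y')\sigma_\nu$. The identity $\sum_y\sigma_y\ket G\bra G\sigma_y=2^nI$ gives
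\begin{equation}\label{avg}
\frac32=\langle X_i+Y_i+Z_i\rangle=\frac{1}{4^{n-1}}\sum_{y'}\frac12\tr[M^\dagger(X+Y+Z)M].
\end{equation}
If $\ket m$ has Bloch vector $(1,1,1)/\sqrt3$, each summand equals $\sqrt3(\|M^\dagger\ket m\|^2-1)$.

For a unit vector $\ket u$, put $z_\nu=|\bra u\sigma_\nu\ket m|$. Then $|\bra uM^\dagger\ket m|\le\frac12\sum z_\nu$, while $\sum z_\nu^2=2$ and $\sum z_\nu^4=4/3$. With $s=1/\sqrt3$, the polynomial $(1-z)(z-s)^2(z+1+2s)$ is nonnegative on $[0,1]$. It has no cubic term, and its linear coefficient is negative. Summing it over the $z_\nu$ shows that $\sum z_\nu\le1+3s$, with equality only for permutations of $(1,s,s,s)$.

Each summand in Eq.~(\ref{avg}) is therefore at most $3/2$, and so all of them equal $3/2$. Equality requires an optimal $\ket u\propto\sigma_c\ket m$ for some $c$, which fixes the four values $f(\nu,y')$ up to a common phase. The four solutions are $M\propto(I+X+Y+Z)\sigma_c$. Writing $\ell_i(y)=\bar c$, which does not depend on $y_i$, this reads
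\begin{equation}\label{line}
f(y)=f(y|_{y_i=0})\,\chi(y_i\ell_i(y)),\qquad\chi(0)=\chi(1)=1,\quad\chi(\omega)=\ii,\quad\chi(\bar\omega)=-\ii .
\end{equation}
By inspection,
\begin{equation}
\chi(A+B)=\chi(A)\chi(B)(-1)^{\operatorname{Tr}AB},\qquad\chi(A)^2=\chi(A)/\chi(\bar A)=(-1)^{\operatorname{Tr}A}.
\end{equation}

\emph{Two coordinates.} Fix all coordinates except $u=y_i$ and $v=y_j$. Write $\ell_i=a+p(v)$ and $\ell_j=b+q(u)$ with $p(0)=q(0)=0$. Applying Eq.~(\ref{line}) in both orders gives
\begin{equation}\label{face}
\chi(up(v))(-1)^{\operatorname{Tr}[u^2ap(v)]}=\chi(vq(u))(-1)^{\operatorname{Tr}[v^2bq(u)]}.
\end{equation}
Squaring gives $\operatorname{Tr}[up(v)]=\operatorname{Tr}[vq(u)]$. Thus $p$ is additive, so $p(v)=\xi v+\zeta\bar v$ and $q(u)=\xi u+\bar\zeta\bar u$ for some $\xi,\zeta\in\mathbb F_4$. Equation~(\ref{face}) then becomes
\begin{equation}\label{face2}
\operatorname{Tr}(\zeta u\bar v)+\operatorname{Tr}(\xi uv)\operatorname{Tr}(\bar\zeta\bar uv)=\operatorname{Tr}[u^2ap(v)]+\operatorname{Tr}[v^2bq(u)] .
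\end{equation}

All terms other than the product are additive in $v$. If $\xi\zeta\ne0$, choose $u\ne0$ with $\xi u\ne\bar\zeta\bar u$. The product is then nonzero at exactly one $v$, so it is not additive. Hence $\xi\zeta=0$. If $\xi=0$, Eq.~(\ref{face2}) says that $\zeta u=(a\zeta+b\bar\zeta)\bar u$ for all $u$, which forces $\zeta=0$. So in every case
\begin{equation}\label{slope}
\ell_i=a+\xi y_j,\qquad\ell_j=b+\xi y_i,
\end{equation}
with the same slope $\xi$.

\emph{All coordinates.} Assign the increment $\tau\ell_i(y)$ to the move $y_i\to y_i+\tau$. Increments add along one coordinate. By Eq.~(\ref{slope}), exchanging two consecutive moves in different coordinates does not change their total. Hence there is a function $F:\mathbb F_4^n\to\mathbb F_4$ with these increments.

Now let $\pm\sigma_g\in G$. From $\bra G\sigma_g=\pm\bra G$ we obtain $M(y'+g')\propto M(y')\sigma_{g_i}$, that is, $\ell_i(y+g)=\ell_i(y)+\bar g_i$. The function $\Delta(y)=F(y+g)+F(y)$ therefore satisfies $\Delta(y)=\Delta(0)+\sum_i\bar g_iy_i$. But $\Delta(g)=\Delta(0)$ by definition, so
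\begin{equation}
\sum_i\bar g_ig_i=0 .
\end{equation}
Each nonzero $g_i$ contributes $1$. Thus every element of $G$ has even weight.

It is known that such a group exists only for even $n$ \cite{CRSS}, and the argument is short. For $\pm\sigma_g\in G$, the sign $(-1)^{\wt(y+g)-\wt(y)}$ is the commutation sign of $\sigma_y$ and $\sigma_g$. So $(-1)^{\wt(y)}$ sums to zero over every coset of the label group of $G$, except over that group itself. This gives $(-2)^n=\sum_y(-1)^{\wt(y)}=2^n$, and $n$ is even.

Tensor products of EJMs supply the converse. Therefore, \emph{a regular Pauli-orbit basis of radius $\sqrt3/2$ exists if and only if $n$ is even}.

\section{Application}

Suppose that $n$ parties share a uniformly chosen state of a regular basis, and that one party tries to identify its own tetrahedron vertex without help. The four vertices are equally likely, and the largest eigenvalue of each $\rho_j$ is $(1+r)/2$. The success probability is therefore at most $(1+r)/4$, and the measurement $\{\Pi_j/2\}$ achieves this value.

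For the closed form of Ref.~\cite{PG2}, the advantage over a blind guess decays as $2^{-n}$. For the bases (\ref{main}) with $n\equiv2\pmod4$, every party can succeed with probability $(2+\sqrt3)/8\approx0.467$, although the states are genuinely $n$-qubit entangled. By Eq.~(\ref{bound}), no regular basis allows more.

\section{Discussion and summary}

In summary, we have constructed tunable symmetric joint measurements for every number of qubits. For the group of the known multiqubit EJMs, we determined all possible radii and connected the regular bases to a product basis. The five-qubit code then gave genuinely entangled bases whose radii reach or approach the two-qubit value $\sqrt3/2$. We proved that this value cannot be exceeded, and that for Pauli orbits the parity of $n$ decides whether it is reached.

Some questions remain open.
(1) For odd $n\ge5$ we have not found the exact optimum, and the parity obstruction is proved only for Pauli-orbit bases.
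(2) For $n\equiv0\pmod4$, we do not know whether genuinely entangled states can reach the endpoint $\sqrt3/2$ itself.
(3) The bound (\ref{bound}) holds in all dimensions, but we have no qudit analog of the isometry (\ref{W}).
(4) The EJM gives nonclassical correlations in the triangle network \cite{GR}. The network correlations and the localization cost of the six-qubit basis (\ref{six}) remain to be studied.

\end{document}
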